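# Invasion percolation and its minimal tree in linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Invasion bond percolation is equivalent to Prim's algorithm, and its loopless part is the minimum energy tree spanning the invaded cluster. We show that the cluster and this tree can be computed, at any prescribed stage, in time proportional to the number $m$ of bonds touching the cluster. The algorithm is deterministic, runs on the word RAM, and applies to arbitrary weights on arbitrary, possibly infinite, lattices. Its running time is optimal up to a constant factor on every input. For independent uniform weights the whole invasion order is obtained in expected linear time. With comparisons alone the cluster costs $O(m\log\log m)$, which is below the sorting bound for any step-by-step simulation.

---

Invasion percolation models the slow displacement of one fluid by another in a disordered medium [1]. Barabási [2] showed that invasion bond percolation (IBP) occupies the same vertices, in the same order, as Prim's algorithm [3]. Removing the loop-closing bonds therefore leaves, at every stage and on every lattice, the minimum energy tree spanning the cluster. He proposed this loopless model as an efficient way to solve the optimization problem, and quoted a running time of order $n^2$ for $n$ vertices. Here we determine the true cost of the problem.

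Let $G$ be a connected, locally finite graph without self-loops, with distinct positive bond weights $p_e$. Initially only a seed $s=v_0$ is occupied. IBP repeatedly occupies the lightest empty bond touching an occupied vertex, together with its endpoints. *Stage $n$* is the moment at which the $n$th new vertex $v_n$ is occupied. Let $B_n$ be the set of bonds occupied by then, and let $T_n\subseteq B_n$ consist of the $n$ bonds that brought in a new vertex. Thus $T_n$ is the minimal tree of Ref. [2]. The *history* is the list of $B_n$ in order of occupation. We write $m=m(n)$ for the number of bonds touching $v_0,\dots,v_{n-1}$. On a lattice of coordination number $z$ we have $n\le m\le zn$.

Simulations keep the perimeter in a priority queue, which costs $O(n\log n)$ on a fixed lattice [4]. The best general bounds known to us also come from priority queues. They are $O(m+n\log n)$ using comparisons [5] and, for weights stored in machine words, $O(m+n\log\log n)$ deterministically [6] or $O(m\sqrt{\log\log m})$ in expectation [7].

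The minimum spanning tree of a whole finite graph can be found in linear time [8], but that time is proportional to the size of the graph. The invaded region is not known in advance and can be very sparse. In high dimensions $d$, its expected volume within distance $r$ of the seed is of order $r^4$ rather than $r^d$ [9]. A local linear-time algorithm is known when $G$ is a tree of bounded degree whose weights increase away from the seed. This is Frederickson's heap selection [10].

In this paper we obtain linear time for all graphs and all weights. We use the word RAM, with unit-cost arithmetic (including multiplication) on $W$-bit words, each large enough to hold a weight or an address. The graph is given by adjacency lists and is not preprocessed [11]. We prove the following statements, with constants independent of the graph and its dimension.

(a) A deterministic algorithm computes $T_n$ and $B_n$ in $O(m)$ time and space.

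(b) If weights can only be compared, it takes $O(m\log\log m)$ time. In contrast, the history requires $\Omega(n\log n)$ comparisons in the worst case, even on the square lattice.

(c) On the word RAM, the history costs $O(m)$ time plus one sort of at most $m$ weights.

(d) For independent uniform weights in $[0,1]$, the history can be output so that, for every $n$, stage $n$ is reached within time $c\,m(n)+Z$. Here $c$ is an absolute constant and $Z$ is a single random variable with $\mathbb E Z\le c$.

(e) Every deterministic algorithm that computes $T_n$ for all weights needs $\Omega(m)$ time on every input.

We use four published tools.

1. A Fibonacci heap with at most $N$ items supports insertion, decrease of a key and finding the minimum in amortized time $O(1)$, and deletion in amortized time $O(\log N)$ [5].
2. A set of $W^{O(1)}$ words supports insertion, deletion and finding the minimum in deterministic time $O(1)$ and linear space [12]. Keys of $O(1)$ words cost a constant factor more.
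3. The element of any given rank in a list can be found in linear time, using comparisons [13].
4. If the unions follow the edges of an $N$-node tree known in advance, then $O(N)$ union and find operations take $O(N)$ time on the word RAM [14].

Our algorithm borrows two ideas. Searching ahead in small groups, which are then split, is Frederickson's method of clans [10]. Growing certified subtrees to a small size, with one heap item for each, comes from Refs. [5,8]. The new difficulty is that searches made ahead of the invasion can collide, or can descend into regions that the invasion never reaches. Lemmas 2 and 4 show that the total work is nevertheless linear.

***(a) The cluster in linear time—*** We first describe the invasion in terms of arcs. Each bond $uv$ gives two arcs, $(u,v)$ and $(v,u)$. Arcs are ordered by weight, with a fixed rule for the tie between these two. The *children* of $(u,v)$ are the arcs out of $v$ other than its reverse. The *frontier* initially consists of the arcs out of $s$.

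One *step* pops the lightest arc $(u,v)$ from the frontier. If $v$ is empty, the arc is *accepted*: $v$ becomes occupied and the children of the arc join the frontier. Otherwise it is *rejected*. Listing each bond when one of its arcs is first popped gives the IBP history, and the accepted arcs give the invasion tree. No arc is popped twice, and

$$\text{every arc from an occupied vertex to an empty vertex is in the frontier.}\tag{1}$$

We may assume that all degrees are at most three. To arrange this, replace a vertex of degree $z$ by a path of $z$ vertices, one for each incident bond. Make the new bonds lighter than all original ones, and order them by address. Any vertex on the path of $s$ serves as the seed. The new vertices are the entries of the adjacency lists, so nothing has to be constructed.

By (1), an original arc is popped only when each of these paths is entirely occupied or entirely empty. Original arcs are therefore popped and accepted exactly as in $G$. Stage $n$ is reached within $6m$ steps, because the paths of $v_0,\dots,v_{n-1}$ contain at most $2m$ vertices.

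Fix a power of two $M\ge16$ and put

$$k=(\log_2M)^2,\qquad K=2k+1 .$$

We construct a *run* that simulates at least $M$ steps, or the whole invasion if it ends sooner, in time $O(M)$.

***Certified bonds—*** The algorithm *marks* certain bonds. The connected components of the marked bonds, including isolated vertices, are called *fragments*. A fragment is *mature* if it contains $s$ or has at least $K$ vertices, and *young* otherwise. Bonds are marked in only one way: to *grow* a young fragment is to mark the lightest bond leaving it.

Two mature fragments never merge, so each keeps its identity as it absorbs young ones. Once both ends of a bond lie in mature fragments, its marked or unmarked status is final.

**Lemma 1.** *The marked bonds and the accepted bonds lie in a common forest $\Phi$. When an arc $(u,v)$ is popped, it is accepted if and only if $uv$ is marked or the fragment of $v$ contains no occupied vertex.*

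*Proof.* Let $\Phi$ consist of the bonds that are the lightest bond leaving some finite vertex set. It contains all marked and all accepted bonds. A cycle that leaves a set does so through at least two bonds, so the heaviest bond of a cycle is never in $\Phi$. Hence $\Phi$ is a forest.

Just before $(u,v)$ is popped, $uv$ is not in the invasion tree. If $uv$ is marked, then $v$ is empty, since otherwise $uv$ would close a cycle in $\Phi$. If the fragment of $v$ contains no occupied vertex, then again $v$ is empty. In the remaining case $u$ is joined to $v$ by accepted and marked bonds other than $uv$. Then $uv\notin\Phi$, so the arc is rejected. ∎

The next lemma shows that marking done on behalf of an arc becomes real progress soon after that arc is popped.

**Lemma 2.** *Let $a=(u,v)$ be an arc with $u$ in a mature fragment and $v$ in a young fragment $C$. Let $f$ be the lightest bond leaving $C$. If the invasion pops $a$ at step $t$, then $f$ belongs to the invasion tree by step $t+3K$.*

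*Proof.* Every young fragment has the following property.

(D) If two distinct bonds $e,e'$ leave the fragment, their inner endpoints are joined within it by bonds lighter than $\max(p_e,p_{e'})$.

This is trivial for a single vertex. A larger young fragment arises when a young fragment $A$ marks its lightest outgoing bond $h$, which ends in a young fragment $A'$. The only new case has $e$ leaving from $A$ and $e'$ from $A'$. Apply (D) to $e,h$ in $A$ and to $h,e'$ in $A'$, and join the two paths by $h$. Since $p_h<p_e$, this proves (D) by induction.

As $f\in\Phi$, it suffices to show that both ends of $f$ are occupied by step $t+3K$. Let $g\ne f$ leave $C$ at the vertex $x$. By (D), there is a path starting at $x$ and ending with $f$, all of whose bonds are lighter than $g$. Together with (1), this gives:

(∗) While $x$ is occupied and $f$ has an empty end, the frontier contains an arc lighter than $g$.

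Suppose that $f$ still has an empty end after step $t$. Then $f\neq uv$. By (∗) with $g=uv$, the vertex $v$ was empty before step $t$, so $a$ is accepted. All other arcs then in the frontier are heavier than $a$.

Until both ends of $f$ are occupied, (∗) with $g=uv$ shows that the invasion continues and pops only arcs lighter than $a$. These must be descendants of $a$. By (∗) for general $g$, none of them leaves $C$ through a bond other than $f$. Leaving through $f$ occupies both of its ends. Hence all these arcs have their tails in $C$, and there are at most $3|C|<3K$ of them. ∎

***Scripts—*** Given a nonempty set $R$ of at most $k$ frontier arcs, the procedure $\mathrm{Build}(R)$ writes a list of arcs $a_1,\dots,a_\ell$, called a *script*. It sets $Q=R$ and repeats the following operations.

(i) Remove the lightest arc $(u,v)$ from $Q$ and append it to the script.

(ii) While the fragment of $v$ is young and this call of Build has marked fewer than $k$ bonds, grow that fragment.

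(iii) If the script has $k$ arcs, or this call has marked $k$ bonds, label the script *full* and stop.

(iv) If $uv$ is marked, insert the children of $(u,v)$ into $Q$. If $Q$ is now empty, stop.

Let $Q_j$ denote the content of $Q$ just before $a_j$ is removed. The final content of $Q$ is the *leftover*. It has at most $2k$ arcs, since an arc has at most two children, and it is empty unless the script is full.

The children of $a_\ell$ are never inserted. If the script is not full, then $a_\ell$ is unmarked or has no children.

The tails of the arcs in $R$ will always lie in mature fragments. The same then holds for every listed arc, so Lemma 2 applies to each growth in (ii). After (ii), the head of each listed arc also lies in a mature fragment, except possibly for the last arc of a full script.

The *key* of position $j$ is the pair $(\kappa_j,j)$, where $\kappa_j$ is the heaviest of $a_1,\dots,a_j$. Keys are compared lexicographically, so they increase along a script. Position $j$ is a *record* if $\kappa_j=a_j$.

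Some mature fragments carry the flag *entered*, which is never removed. Position $j$ is an *event* if $j=\ell$, or if $a_j$ is unmarked and its head lies in a fragment that has not been entered.

***Phases—*** Initially no bond is marked, only the fragment $\{s\}$ is entered, and one active script is built from the arcs out of $s$. A *phase* consists of the following operations.

(i) Among the active scripts, choose the event of least key. Say it is position $j$ of the script $\sigma$, with arc $a_j=(u,v)$.

(ii) Grow the fragment of $v$ until it is mature.

(iii) Declare $a_j$ accepted if $uv$ is marked or the fragment of $v$ has not been entered. In the second case, flag the fragment as entered and call the phase an *entry*.

(iv) Retire $\sigma$. If $j<\ell$, then $a_{j+1},\dots,a_\ell$ becomes an active script, called a *remnant*. It is renumbered from 1, its keys are recomputed, and it inherits the leftover and label of $\sigma$. If $j=\ell$, split the leftover into at most two sets of size at most $k$, and build an active script from each.

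(v) If $a_j$ was accepted and has children, build an active script from them.

A phase explicitly handles only a few scripts, but it implicitly advances all of them.

**Lemma 3.** *Each phase corresponds to a block of consecutive steps of the invasion. These steps use, in increasing order of key, the unused positions of all active scripts up to and including the chosen event. Operation (iii) decides the event correctly, and each earlier arc in the block is accepted if and only if it is marked.*

*Proof.* Call the first unused position of an active script its *cursor*. Cursors appear only in the proof, and a new script has cursor 1. We show inductively that three properties hold between phases.

(I1) Occupied vertices lie in mature fragments, and a fragment is entered exactly when it contains one.

(I2) The frontier is the disjoint union, over the active scripts, of the sets $Q_j$ at their cursors. No used position of an active script is an event.

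(I3) Every cursor is at a record.

These hold initially. Assume that they hold at the start of a phase.

First, different scripts have no unused arc in common. An unused arc descends, through marked arcs, from a frontier arc belonging to its script. It therefore ends a non-backtracking walk from $s$ whose earlier bonds all lie in $\Phi$. As $\Phi$ is a forest, this walk is unique. The frontier arc is the first unpopped arc of the walk, and by (I2) it determines the script. By (I3), the value $\kappa$ of an unused position is itself an unused arc of the same script. Hence unused positions in different scripts have different values of $\kappa$.

We claim that, until an event is popped, every cursor other than the one of least key is at a record. Suppose this holds before some step. The arc at the cursor of least key is no heavier than its $\kappa$. That $\kappa$ is lighter than the $\kappa$ of every other cursor, which is the arc at that cursor. Each cursor's arc is the lightest in its set $Q_j$, so the invasion pops the arc at the cursor of least key.

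Suppose this position is not an event. Then either its arc is marked, or it is unmarked and leads into an entered fragment. By Lemma 1 it is accepted in the first case and rejected in the second. The frontier thus changes exactly as $Q$ did in Build, and (I1) and (I2) persist. The next position of the script is either a record, or has the same $\kappa$ and so again has the least key. This proves the claim.

Positions are therefore used in order of key until the least event is reached. The growth in (ii) preserves (I1), because young fragments contain no occupied vertex. Lemma 1 then justifies (iii), and the flag restores (I1) after the event is popped. Operations (iv) and (v) restore (I2), and the growth they cause again preserves (I1). The surviving cursors are at records and the new ones are at position 1, which gives (I3). ∎

***The amount of look-ahead—*** After any number of phases, let $t$ be the number of invasion steps simulated, $N$ the number of calls of Build, and $X$ the number of entries. Let $Y$ count the phases whose event was the last position of a script labelled full.

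**Lemma 4.** *We have $N\le 2+8Y$, $X\le1+5Y$ and $kY\le 2t+3K$.*

*Proof.* Operation (v) calls Build only in a phase counted by $X$ or $Y$. Operation (iv) calls it at most twice, and only in a phase counted by $Y$. Thus

$$N\le 1+X+3Y. \tag{2}$$

Each call of Build marks at most $k$ bonds. Operation (ii) of a phase marks at most $K-1=2k$ bonds, and does so only in a phase counted by $Y$. Each entry flags a different mature fragment, which does not contain $s$ and so has at least $2k$ marked bonds. Therefore

$$2kX\le kN+2kY. \tag{3}$$

Substituting (3) into (2) gives $N\le 1+N/2+4Y$, and the first two bounds follow.

Each phase counted by $Y$ completes the list written by a different call of Build. That call listed $k$ arcs or marked $k$ bonds. Completed lists of the first kind account for $k$ steps each, so there are at most $t/k$ of them. For the second kind, Lemma 2 puts all $k$ marked bonds in the invasion tree by step $t+3K$. No bond is marked twice, so there are at most $(t+3K)/k$ such lists. ∎

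The run stops as soon as $kY\ge 2M+3K$, or when no active script remains. In the first case $t\ge M$ by Lemma 4. In the second the invasion is over, by (I2).

Since $k\le M$, the numbers $Y$, $N$ and $X$ are all $O(M/k)$. Every phase is an entry or completes the list of a call of Build, and remnants arise only at entries. There are therefore $O(M/k)$ phases and scripts. The total length of the scripts and the number of marked bonds are $O(M)$.

***Complexity of a run—*** There are three costs. First, Build performs $O(M)$ operations in total on queues of size $O(k)$.

Second, fragments must be grown. Call a nonempty sequence of growths made for one arc in one execution of (ii), in Build or in a phase, a *probe*. A probe keeps a queue of the arcs out of the vertices of its fragment, and discards internal arcs when they become the minimum. It inserts the arcs of each young fragment that it starts from or absorbs, and updates the fragment pointers of their vertices. Mature fragments are never scanned.

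This queue has size $O(K)$, and the work is $O(1)$ operations per vertex of the young fragments consumed. Each young fragment is consumed once. It is either a single vertex, which now acquires a marked bond, or the result of a probe interrupted by the marking limit. At most one probe is interrupted in each call of Build. The total is thus $O(M+NK)=O(M)$ operations.

These queues have size $O(\log^2M)$. We will use only $M=O(m)$, and a word can address $m$ bonds, so this size is $O(W^2)$. By tool 2, each operation takes constant time.

Third, the least event must be found. We use a Fibonacci heap with one item for the last position of each active script. The other events are grouped by the unentered fragment that they lead into. Each group has one item, which carries its least event.

A newly built script causes $O(k)$ insertions and key decreases. When a remnant is formed, the key of each surviving event strictly decreases, because its prefix maximum cannot increase and its index drops. The only event of the retired script that disappears is the chosen one. So $O(k)$ key decreases keep the groups correct.

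A phase deletes at most two items: that of the retired script and that of a newly entered fragment. The heap therefore costs $O((M/k)(k+\log M))=O(M)$. Altogether the run takes $O(M)$ time and space.

***Stopping at stage $n$—*** A phase may pass beyond stage $n$, so we keep all scripts, together with the keys $\lambda_1,\lambda_2,\dots$ of the chosen events and their outcomes. For each script we also store prefix counts of its marked original bonds.

Consider a script created in phase $i$, with $i=0$ for the initial script. If it was retired by the end of phase $r$, its used prefix ends at the chosen event. Otherwise Lemma 3 shows that its used prefix after phase $r\ge i$ consists of the positions with key at most

$$\max(\lambda_{i+1},\dots,\lambda_r).$$

This prefix is empty when $r=i$.

For a given $r$, one backward pass computes all these maxima, and a binary search in each script finds its used prefix. The number of original bonds accepted by the end of phase $r$ is thus obtained in time $O((M/k)\log k)$. A binary search over $r$ locates the phase containing stage $n$, or shows that the run ended earlier, in time

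$$O\big((M/k)\log k\,\log M\big)=O(M).$$

One scan now lists the positions used before that phase and those used during it. Within the phase, the invasion order is the order of keys. Tool 3 therefore finds the position of the $n$th accepted original bond. A final scan yields all original arcs popped up to that point, with their outcomes, and hence $B_n$ and $T_n$.

Since $m$ is not known in advance, we try $M=16,32,\dots$, erasing the scratch data after each run. A run with $M\ge 6m$ succeeds, so the total time is $O(m)$. This proves (a).

***(b) Comparisons only—*** Apart from tool 2, the algorithm uses weights only by comparing them. Replacing the small queues by binary heaps costs $O(\log k)=O(\log\log M)$ per operation, which gives $O(m\log\log m)$.

For the lower bound on the history, take a comb in the square lattice, with a spine of $r$ bonds starting at $s$ and $r$ teeth of one bond each. Make the spine lighter than the teeth, and the teeth lighter than every other bond. The history up to stage $2r$ lists the teeth in sorted order. It thus requires $\log_2 r!=\Omega(r\log r)$ comparisons in the worst case.

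***(c) The history from one sort—*** We use the known principle that clusters below a threshold are intervals in Prim's order [15]. Part (a) supplies the at most $2m$ arcs of $G$ popped up to stage $n$. Arrange them in a tree. The parent of $(x,y)$ is the accepted arc into $x$, or a dummy root if $x=s$. The invasion visits this tree in *greedy order*, always taking the lightest node whose parent has been visited.

Sort the bond weights, which also sorts the arcs. Start with each node in a list of its own. Process the arcs from lightest to heaviest, appending the list that starts with $a$ to the list containing the parent of $a$.

We claim that each list is a connected piece of the tree, written in greedy order from its top node. When $a$ is processed, it is the top of its piece, and it is heavier than every non-top node of the two pieces being joined. The greedy order of their union therefore exhausts the parent's piece, takes $a$, and continues through the piece of $a$. This proves the claim by induction.

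The final list is the order in which the arcs were popped, and it gives the history. The unions follow the edges of a known tree, so tool 4 performs them in time $O(m)$.

***(d) Random weights—*** Regard each weight as an infinite string of fair bits, readable a word at a time. For $M=16,32,\dots$, perform a run using only the first $b=6\log_2M$ bits of each weight, with ties broken by address. Radix sort all truncated weights that the run has read. This takes six passes and $O(M)$ time.

If these truncations are distinct, the run agrees with the run on the exact weights. Part (c) then gives its history in time $O(M)$. If there is a tie, we instead perform $M$ steps with a binary heap and exact comparisons. In either case we output the bonds not output before. Stage $n$ is covered once $M\ge6m(n)$, so the time is $O(m(n))+Z$, where $Z$ is the total cost of all the fallback computations.

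The exact and truncated runs agree until a tie is read, so one meets a tie if and only if the other does. The exact run reads $O(M)$ weights, and its choice of the next bond depends only on the weights already read. The successive weights are therefore independent and uniform. A tie has probability $O(M^22^{-b})=O(M^{-4})$.

The fallback also reads $O(M)$ independent uniform weights. Let $L$ be the number of bits needed to separate them all. Then $\mathbb P(L>j)=O(M^22^{-j})$, and hence $\mathbb E L^2=O(\log^2M)$. The fallback costs $O(LM\log M)$. By the Cauchy–Schwarz inequality, its expected contribution to $Z$ is

$$O\big(M\log M\cdot\log M\cdot M^{-2}\big)=O\big(M^{-1}\log^2M\big).$$

This is summable over powers of two, which proves (d). The output is always the exact history.

***(e) Optimality—*** Suppose that an algorithm neither outputs nor reads the weight of some bond $e$ touching $v_0,\dots,v_{n-1}$. Lower $p_e$ below all other weights, using the value zero if necessary. The algorithm's output does not change.

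The invasion is also unchanged until the first endpoint of $e$ is occupied, which happens by stage $n-1$. It then takes $e$ to an empty vertex, so $e$ belongs to the new $T_n$. This is a contradiction. Each of the $m$ bonds must therefore be read or output, which proves (e).

In conclusion, the minimum energy tree spanning an invasion cluster can be found on the word RAM in the time needed to read the bonds that determine it, up to a constant factor. This holds at every stage, on every lattice and in every dimension. The loop-closing bonds come at no further asymptotic cost, and for random weights so does the entire dynamics. Our bounds are asymptotic, and we make no claim about practical speed. Whether the factor $\log\log m$ can be removed when only comparisons are allowed remains open.

---

**References and notes**

[1] D. Wilkinson and J. F. Willemsen, J. Phys. A **16**, 3365 (1983).

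[2] A.-L. Barabási, Phys. Rev. Lett. **76**, 3750 (1996). For the relation between invasion and minimal spanning forests, see also C. M. Newman and D. L. Stein, Phys. Rev. Lett. **72**, 2286 (1994), and R. Lyons, Y. Peres and O. Schramm, Ann. Probab. **34**, 1665 (2006). The forest $\Phi$ of Lemma 1 is the wired minimal spanning forest.

[3] R. C. Prim, Bell Syst. Tech. J. **36**, 1389 (1957).

[4] A. P. Sheppard, M. A. Knackstedt, W. V. Pinczewski and M. Sahimi, J. Phys. A **32**, L521 (1999); Y. Masson and S. R. Pride, Transp. Porous Media **102**, 301 (2014); S. Mertens and C. Moore, arXiv:1708.05876. A practical speed-up by pruning the frontier is given by N. Halberstam and T. Hutchcroft, arXiv:2106.13218, Appendix A.

[5] M. L. Fredman and R. E. Tarjan, J. ACM **34**, 596 (1987). Joining a fragment along its lightest outgoing bond goes back to O. Borůvka (1926).

[6] M. Thorup, J. Comput. Syst. Sci. **69**, 330 (2004).

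[7] Y. Han and M. Thorup, Proc. 43rd FOCS, 135 (2002), combined with M. Thorup, J. ACM **54**, article 28 (2007).

[8] M. L. Fredman and D. E. Willard, J. Comput. Syst. Sci. **48**, 533 (1994), whose word RAM algorithm also relies on constant-time queues for small sets. A randomized comparison-based algorithm is due to D. R. Karger, P. N. Klein and R. E. Tarjan, J. ACM **42**, 321 (1995).

[9] *The minimal spanning forest is disconnected in high dimensions*, arXiv:2612.09960 (2026).

[10] G. N. Frederickson, Inf. Comput. **104**, 197 (1993). A simpler algorithm, and extensions to other heap-ordered trees, are given by H. Kaplan, L. Kozma, O. Zamir and U. Zwick, arXiv:1802.07041. These algorithms use comparisons only.

[11] The adjacency lists are doubly linked, the two entries of a bond point to each other, and each entry has $O(1)$ initially blank scratch words. As usual, a few constants depending only on $W$ are available. On a lattice of fixed dimension specified by coordinates, entries can instead be created on first access and kept in a hash table. The time bounds then hold in expectation over the hashing.

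[12] M. Pătraşcu and M. Thorup, Proc. 55th FOCS, 166 (2014); arXiv:1408.3045.

[13] M. Blum, R. W. Floyd, V. Pratt, R. L. Rivest and R. E. Tarjan, J. Comput. Syst. Sci. **7**, 448 (1973).

[14] H. N. Gabow and R. E. Tarjan, J. Comput. Syst. Sci. **30**, 209 (1985).

[15] See, for example, N. Broutin and J.-F. Marckert, Probab. Theory Relat. Fields **166**, 515 (2016).
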